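\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{nota}[teo]{Notations}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Id{\mathbb I_d}
\def\In{\mathbb I_n}
\def\la{\lambda}
\def\ga{\gamma}
\def\eps{\varepsilon}
\def\ua{^\uparrow}
\def\da{^\downarrow}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cP{\mathcal P}

\begin{document}

\title{\bf Equality in Lidskii's inequalities through a single trace,\\ and optimal perturbations of frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Massey, Ruiz and Stojanoff on the multiplicative Lidskii inequalities and their cases of equality. The inequalities come from one determinant and the cases of equality from one trace. The argument takes about a page and assumes only the spectral theorem and the monotonicity of eigenvalues. We also reprove the solutions of the two frame design problems considered by these authors. For perturbations by equivalent frames no inequality of Lidskii type is needed, and the optimal operators are given by a closed formula.
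\end{abstract}

\tableofcontents

\section{Introduction}

A spanning family $\cF=\{f_i\}_{i=1}^n$ of $\C^d$ is called a frame. Its numerical stability is governed by the eigenvalues of the operator $S_\cF=\sum_i f_i\otimes f_i$, so one would like to make these eigenvalues as concentrated as the available freedom permits. Massey, Ruiz and Stojanoff \cite{MRS} solved two problems of this kind. In the first one varies a dual frame of $\cF$ near the canonical dual. In the second one replaces $\cF$ by $\{Vf_i\}_{i=1}^n$, with $V^*V$ near the identity.

Their central result is \cite[Theorem 5.1]{MRS}, stated below as Theorem \ref{main}. For $S$ positive definite and $V$ invertible, it places the spectrum of $V^*SV$ between two extremes for log-majorization, and shows that an extreme is reached only if $S$ and $VV^*$ have a suitably ordered common eigenbasis. The inequalities go back to Gel'fand, Naimark and Lidskii (see \cite[Chapter III]{Bh}), and Li and Mathias \cite{LM} found an elementary proof of them.

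The long part is the case of equality. The proof in \cite{MRS} starts from the case of equality in Weyl's inequality and deduces that of Ostrowski's inequality by induction. It then retraces the argument of Li and Mathias at each spectral gap to show that the matrices commute, and finally orders the eigenvalues by means of a rearrangement result from \cite{MRS2}. This is the only earlier proof that we have found. The local theory of Calder\'on, Rios and Ruiz \cite{CRR} takes the theorem as an input; for related work on the additive inequality see \cite{Fr,MRiS}.

Our main observation is that all these steps can be replaced by adding up the eigenvalues. The sum is $\tr(S\,VV^*)$, which is bilinear in $S$ and $VV^*$. Hence the question reduces to pairs of orthogonal projections, and commutation and ordering come out together. A second observation is that, in the problem on equivalent frames, the constraints confine each eigenvalue to an interval, and this already determines the optimal spectrum.

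The ingredients are classical. Lemma \ref{trace} is the trace inequality of von Neumann and Fan \cite{Fan}, with the case of equality due to Theobald \cite{Th}; we prove it by the usual summation by parts. The truncation that gives the inequalities is the splitting idea of \cite{LM}. We phrase it through a common upper bound of two matrices, as is done for the trace distance in \cite[Box 11.2]{NC}. Lemma \ref{box} is water-filling with two-sided bounds (see for instance \cite{DSP}, and \cite{KMSX} for a recent use in spectral design). What we claim as a contribution is only the two observations above and the resulting proofs.

Section \ref{prelim} fixes the notation, and Section \ref{statements} states the main theorem and the frame problems. Sections \ref{duals} and \ref{equiv} solve these problems, in each case first for a matrix model. The main theorem is proved in Section \ref{proofs}, which is independent of Sections \ref{duals} and \ref{equiv} and can be read before them.

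\section{Preliminaries}\label{prelim}

\subsection{General notations}

Let $\Id=\{1,\dots,d\}$. For $x,y\in\R^d$ we write $x\da$ and $x\ua$ for the non-increasing and non-decreasing rearrangements of $x$, $\tr x$ for the sum of its entries, $x\circ y$ for the entrywise product, and $x\leqslant y$ for the entrywise order.

Matrices are complex and of size $d\times d$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_2$, and $|V^*|=(VV^*)^{1/2}$. If $A$ is selfadjoint, $\la(A)$ lists its eigenvalues in non-increasing order and $\la\ua(A)$ in the opposite order. Recall that $\la(W^*W)=\la(WW^*)$. We put $(v\otimes v)z=\langle z,v\rangle v$ and, for an orthonormal basis (o.n.b.) $\cB=\{v_i\}_{i\in\Id}$,
$$D_\cB(x)=\sum_{i\in\Id}x_i\ v_i\otimes v_i\ .$$
We shall use Weyl's monotonicity principle \cite[Chapter III]{Bh}: for selfadjoint $A$ and $B$,
\begin{equation}\label{mono}
A\le B\quad\Longrightarrow\quad\la(A)\leqslant\la(B)\ .
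\end{equation}

\subsection{Finite frames}

A family $\cF=\{f_i\}_{i\in\In}$ in $\C^d$ has analysis operator $T_\cF\,x=(\langle x,f_i\rangle)_{i\in\In}$ and frame operator $S_\cF=T_\cF^*T_\cF$. It is a frame exactly when $S_\cF$ is invertible. Its duals are then the families $\cG$ with $T_\cF^*T_\cG=I$, and the canonical dual $\cF^\#$ consists of the vectors $f_i^\#=S_\cF^{-1}f_i$. For invertible $V$, the equivalent frame $V\cdot\cF=\{Vf_i\}_{i\in\In}$ has frame operator $VS_\cF V^*$.

\subsection{Submajorization and log-majorization}

For $x,y\in\R^d$, the relation $x\prec_w y$ means that $\sum_{i\in J}x_i\le\sum_{i=1}^{|J|}y_i\da$ for every $J\subseteq\Id$. If also $\tr x=\tr y$, we write $x\prec y$. For vectors with positive entries, $x\prec_{\log}y$ means $\log x\prec\log y$.

Two more textbook facts will be used, and only for the frame problems (see \cite{MOA} and \cite{HJ}, respectively).
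\begin{enumerate}
\item $x\prec_w y$ if and only if $\sum_i h(x_i)\le\sum_i h(y_i)$ for every convex non-decreasing $h:\R\to\R$.
\item (Hadamard's inequality.) The determinant of a positive definite matrix is at most the product of its diagonal entries, with equality only for diagonal matrices.
\end{enumerate}

\section{The main theorem and two problems in frame theory}\label{statements}

\subsection{Lidskii's inequalities and their cases of equality}

Here are the main theorem and its additive counterpart. The case of equality in the latter is \cite[Theorem 8.8]{MRS2}. Both are proved in Section \ref{proofs}.

\begin{teo}[{\cite[Theorem 5.1]{MRS}}]\label{main}
Let $S$ be positive definite, let $V$ be invertible and put $\ga=\la(V^*V)$. Then
$$\la(S)\circ\ga\ua\ \prec_{\log}\ \la(V^*SV)\ \prec_{\log}\ \la(S)\circ\ga\ .$$
If $\la(V^*SV)=(\la(S)\circ\ga\ua)\da$, there is an o.n.b. $\cB$ such that
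$$S=D_\cB(\la(S))\qquad\text{and}\qquad|V^*|=D_\cB(\ga\ua)^{1/2}\ .$$
If $\la(V^*SV)=\la(S)\circ\ga$, the same conclusion holds with $\ga$ in place of $\ga\ua$.
\end{teo}

\begin{pro}\label{add}
Let $A,B$ be selfadjoint. Then $\la(A)+\la\ua(B)\prec\la(A+B)$. If the two vectors agree up to order, there is an o.n.b. $\cB$ with $A=D_\cB(\la(A))$ and $B=D_\cB(\la\ua(B))$.
\end{pro}

\subsection{The design problems}\label{problems}

Fix a frame $\cF=\{f_i\}_{i\in\In}$ for $\C^d$. For $\eps>0$ and $0<t-\tr S_\cF^{-1}\le\min\{n-d,d\}\,\eps^2$, let
$$\cD_{(t,\eps)}(\cF)=\{\cG\text{ dual of }\cF:\ \tr S_\cG\ge t,\ \ \|T_\cG-T_{\cF^\#}\|\le\eps\}\ .$$
For $0<\delta<1$ and $(1-\delta)^d\le s\le(1+\delta)^d$, let
$$\cP_{(s,\delta)}(\cF)=\{V\cdot\cF:\ \|V^*V-I\|\le\delta,\ \ \det(V^*V)\ge s\}\ .$$
The task set in \cite{MRS} is to find, in each class, all the frames $\cG$ for which $\la(S_\cG)$ is a minimum for $\prec_w$.

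\section{Optimal perturbations of the canonical dual}\label{duals}

\subsection{A matrix model}

One lemma on vectors serves both problems. Let $l\leqslant u$ in $\R^d$ and $\tr l\le t\le\tr u$. By continuity there is $c\in\R$ such that the vector $\rho=\rho(l,u,t)$ with entries
$$\rho_i=\min\{\max\{c,l_i\},u_i\}$$
has $\tr\rho=t$. Since every entry is monotone in $c$, this vector does not depend on the choice of $c$.

\begin{lem}\label{box}
If $l\leqslant x\leqslant u$ and $\tr x\ge t$, then $\rho\prec_w x$. If moreover $\sum_i e^{x_i}\le\sum_i e^{\rho_i}$ (for instance, if $x\prec_w\rho$), then $x=\rho$.
\end{lem}

\begin{proof}
If $x_i>\rho_i$ then $\rho_i<u_i$, so $\rho_i\ge c$. If $x_i<\rho_i$ then $\rho_i>l_i$, so $\rho_i\le c$. Hence, for $h$ convex and non-decreasing, with right derivative $h'$,
$$\sum_i\big(h(x_i)-h(\rho_i)\big)\ \ge\ \sum_i h'(\rho_i)(x_i-\rho_i)\ \ge\ h'(c)\sum_i(x_i-\rho_i)\ \ge\ 0\ .$$
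For $h=\exp$ the first inequality is strict unless $x=\rho$.
\end{proof}

\begin{nota}\label{notadd}
Let $S\ge0$ and $\la=\la(S)$. Let $\eta>0$, let $m\le d-1$ be an integer, and suppose that $0\le t-\tr S\le\min\{d-m,d\}\,\eta$. Call $B$ \emph{admissible} if
$$0\le B\le\eta I,\qquad\rk B\le d-m,\qquad\tr(S+B)\ge t\ .$$
Put $u_i=\la_i$ for $i\le m$ and $u_i=\la_i+\eta$ for $i>m$, and let $\rho=\rho(\la,u,t)$.
\end{nota}

The vector $\rho_{(t,\eta)}(\la,m)$ built recursively in \cite{MRS} is a $\prec_w$-minimum of $\{x:\la\leqslant x\leqslant u,\ \tr x\ge t\}$, so it coincides with $\rho$ by Lemma \ref{box}. Thus the next result is \cite[Theorem 4.6]{MRS}.

\begin{teo}\label{addmodel}
Every admissible $B$ satisfies $\rho\prec_w\la(S+B)$. The equality $\la(S+B)=\rho\da$ is attained, and it holds if and only if $S=D_\cB(\la)$ and $B=D_\cB(\rho-\la)$ for some o.n.b. $\cB$.
\end{teo}

\begin{proof}
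If $S=D_\cB(\la)$, then $B=D_\cB(\rho-\la)$ is admissible and $\la(S+B)=\rho\da$. For any admissible $B$, the vector $x=\la+\la\ua(B)$ satisfies $\la\leqslant x\leqslant u$ and $\tr x\ge t$. Lemma \ref{box} and Proposition \ref{add} give $\rho\prec_w x\prec\la(S+B)$. If $\la(S+B)=\rho\da$, then $x=\rho$ by Lemma \ref{box}, and Proposition \ref{add} provides $\cB$.
\end{proof}

\subsection{Computation of the optimal duals}

\begin{cor}[{\cite[Theorem 4.9]{MRS}}]
Let $\cF,t,\eps$ be as in Section \ref{problems}, and use Notations \ref{notadd} with $S=S_\cF^{-1}$, $\eta=\eps^2$ and $m=2d-n$. Then $\rho\prec_w\la(S_\cG)$ for all $\cG\in\cD_{(t,\eps)}(\cF)$, and $\la(S_\cG)=\rho\da$ for some of them. The latter are exactly the families $\{f_i^\#+k_i\}_{i\in\In}$ such that $\cK=\{k_i\}_{i\in\In}$ satisfies
$$T_\cF^*T_\cK=0,\qquad S_\cF^{-1}=D_\cB(\la),\qquad S_\cK=D_\cB(\rho-\la)$$
for some o.n.b. $\cB$.
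\end{cor}

\begin{proof}
We use the usual parametrization of duals, as in \cite{MRS}. The family $\cG=\{f_i^\#+k_i\}_{i\in\In}$ is a dual if and only if $T_\cF^*T_\cK=0$. In that case $T_\cG=T_\cF S_\cF^{-1}+T_\cK$ gives $S_\cG=S_\cF^{-1}+S_\cK$ and $\|S_\cK\|=\|T_\cG-T_{\cF^\#}\|^2$. Now $T_\cK$ is an arbitrary linear map into $\ker T_\cF^*$, a space of dimension $n-d=d-m$. So, as $\cG$ runs over $\cD_{(t,\eps)}(\cF)$, the matrix $S_\cK=T_\cK^*T_\cK$ runs over all admissible matrices, and Theorem \ref{addmodel} applies.
\end{proof}

\section{Optimal perturbations by equivalent frames}\label{equiv}

In \cite{MRS} the results of this section are deduced from Theorem \ref{main}. We obtain them directly from \eqref{mono}, Lemma \ref{box} and Hadamard's inequality.

\subsection{A matrix model}

\begin{nota}\label{notmult}
Let $S$ be positive definite and $\la=\la(S)$. Let $0<a\le b$ and $a^d\le s\le b^d$. Choose $c>0$ so that
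$$\varphi(x)=\min\{\max\{c/x,a\},b\}\qquad\text{satisfies}\qquad\det\varphi(S)=s\ .$$
Put $\mu_i=\la_i\,\varphi(\la_i)=\min\{\max\{c,a\la_i\},b\la_i\}$. Then $\mu=\mu\da$ and
\begin{equation}\label{logmu}
\log\mu=\rho\big(\log(a\la),\ \log(b\la),\ \log(s\det S)\big)\ .
\end{equation}
\end{nota}

\begin{teo}\label{multmodel}
Let $V$ satisfy $aI\le V^*V\le bI$ and $\det(V^*V)\ge s$. Then
$$\prod_{i=1}^k\mu_i\ \le\ \prod_{i=1}^k\la_i(V^*SV)\qquad\text{for every }k\in\Id\ .$$
Moreover, $\la(V^*SV)=\mu$ if and only if $VV^*=\varphi(S)$. In particular, $V=\varphi(S)^{1/2}$ meets the constraints and attains all the bounds.
\end{teo}

\begin{proof}
Let $P=VV^*$, so that $aI\le P\le bI$ and $\det P\ge s$. Let $\nu=\la(V^*SV)=\la(S^{1/2}PS^{1/2})$. From $aS\le S^{1/2}PS^{1/2}\le bS$ and \eqref{mono} we get $a\la\leqslant\nu\leqslant b\la$. Also $\prod_i\nu_i\ge s\det S$. By \eqref{logmu} and Lemma \ref{box}, $\log\mu\prec_w\log\nu$, which is the first assertion.

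Clearly $P=\varphi(S)$ gives $\nu=\mu$. Conversely, let $\nu=\mu$. Write $S=D_\cB(\la)$ and let $p_i\in[a,b]$ be the diagonal entries of $P$ in the basis $\cB$. Then
$$\prod_i p_i\ge\det P\ge s\qquad\text{and}\qquad\sum_i\la_ip_i=\tr(SP)=\sum_i\mu_i\ .$$
Lemma \ref{box}, applied to $x_i=\log(\la_ip_i)$, yields $p_i=\varphi(\la_i)$. Thus $\prod_i p_i=s$ and Hadamard's inequality is an equality. So $P$ is diagonal in $\cB$, and $P=\varphi(S)$.
\end{proof}

\begin{rem}
The identity $VV^*=\varphi(S)$ says that $S=D_\cB(\la)$ and $VV^*=D_\cB\big((\mu_i/\la_i)_i\big)$ for some o.n.b. $\cB$, and it implies $\det(V^*V)=s$. So the choice $a=1-\delta$, $b=1+\delta$ gives \cite[Theorem 5.2]{MRS}. The expansive case \cite[Theorem 5.7]{MRS}, in which $V^*V\ge I$ and $\det(V^*V)=s>1$, follows by taking $a=1$ and $b=s$. Indeed, these constraints force $V^*V\le sI$. Likewise $\mu_i=\max\{c,\la_i\}$, where $c$ is chosen so that $\prod_i\max\{c/\la_i,1\}=s$, since no factor can exceed $s$.
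\end{rem}

\subsection{Computation of the optimal equivalent frames}

\begin{cor}[{\cite[Theorem 5.5]{MRS}}]
Let $\cF,s,\delta$ be as in Section \ref{problems}, and use Notations \ref{notmult} with $S=S_\cF$, $a=1-\delta$ and $b=1+\delta$. Every $V\cdot\cF\in\cP_{(s,\delta)}(\cF)$ satisfies
$$\log\mu\prec_w\log\la(S_{V\cdot\cF})\ ,\qquad\text{and hence}\qquad\mu\prec_w\la(S_{V\cdot\cF})\ .$$
The members of this class with $\la(S_{V\cdot\cF})=\mu$ are exactly those given by $V=U\,\varphi(S_\cF)^{1/2}$, where $U$ is any unitary matrix.
\end{cor}

\begin{proof}
Since $S_{V\cdot\cF}=VS_\cF V^*$, apply Theorem \ref{multmodel} to $V^*$. For the second relation, note that $h\circ\exp$ is convex and non-decreasing whenever $h$ is.
\end{proof}

The condition here falls on $V^*V$. It is printed with $VV^*$ in \cite[Theorem 5.5]{MRS}, which corresponds to writing the frame operator as $V^*S_\cF V$.

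\section{Proof of the multiplicative Lidskii theorem}\label{proofs}

This section uses only the spectral theorem and \eqref{mono}.

\begin{lem}[\cite{Fan,Th}]\label{trace}
Let $A,B$ be selfadjoint. Then
$$\sum_i\la_i(A)\,\la_i\ua(B)\ \le\ \tr(AB)\ \le\ \sum_i\la_i(A)\,\la_i(B)\ .$$
If equality holds on the right (resp.\ left), there is an o.n.b. $\cB$ with $A=D_\cB(\la(A))$ and $B=D_\cB(\la(B))$ (resp.\ $B=D_\cB(\la\ua(B))$).
\end{lem}

\begin{proof}
Replacing $B$ by $-B$ exchanges the two cases, so we treat the right one. Adding multiples of $I$ to $A$ and $B$ changes both sides equally, so we may assume $\la_d(A)=\la_d(B)=0$. Then
$$A=\sum_{k<d}a_kE_k\ ,\qquad a_k=\la_k(A)-\la_{k+1}(A)\ge0\ ,$$
where $E_k$ is the orthogonal projection onto the span of the first $k$ vectors of an ordered eigenbasis of $A$. Write $B=\sum_{l<d}b_lF_l$ in the same way. Since $\la_i(A)=\sum_{k\ge i}a_k$ and $\la_i(B)=\sum_{l\ge i}b_l$,
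$$\sum_i\la_i(A)\la_i(B)-\tr(AB)=\sum_{k,l}a_kb_l\,\big[\min\{k,l\}-\tr(E_kF_l)\big]\ .$$
The bracket equals $\|(I-F_l)E_k\|_2^2$ if $k\le l$, and $\|(I-E_k)F_l\|_2^2$ if $l\le k$. This proves the inequality.

If the sum vanishes, then the ranges of the $E_k$ with $a_k>0$ and of the $F_l$ with $b_l>0$ form a single chain under inclusion. Choose an o.n.b. $\{v_i\}_{i\in\Id}$ such that each member of the chain is spanned by an initial segment. Then $Av_i=\sum_{k\ge i}a_k\,v_i=\la_i(A)\,v_i$, and likewise $Bv_i=\la_i(B)\,v_i$.
\end{proof}

For $M$ selfadjoint and $\theta\in\R$, let $M_\theta$ be the result of applying $x\mapsto\max\{x,\theta\}$ to $M$. Thus $M_\theta\ge M$ and $M_\theta\ge\theta I$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Put $\la=\la(S)$, $\nu=\la(V^*SV)$ and $P=VV^*$, so that $\la(P)=\ga$.

\smallskip\noindent\emph{The inequalities.} Let $J\subseteq\Id$ have $k\ge1$ elements, and set
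$$\theta=\nu_k\ ,\qquad X=(V^*)^{-1}\,(V^*SV)_\theta\ V^{-1}\ .$$
Then $X\ge S$ and $X\ge\theta P^{-1}$. By \eqref{mono}, $\la_i(X)\ge\la_i$ and $\la_i(X)\ge\theta/\ga_i\ua$ for every $i$. Therefore
$$\prod_{i\in J}\la_i\ \prod_{i\notin J}\frac{\theta}{\ga_i\ua}\ \le\ \det X\ =\ \frac{\nu_1\cdots\nu_k\ \theta^{\,d-k}}{\ga_1\cdots\ga_d}\ ,$$
that is,
\begin{equation}\label{key}
\prod_{i\in J}\la_i\,\ga_i\ua\ \le\ \nu_1\cdots\nu_k\ .
\end{equation}
For the pair $(V^*SV,V^{-1})$ in place of $(S,V)$, and $J=\{1,\dots,k\}$, inequality \eqref{key} reads $\prod_{i\le k}\nu_i/\ga_i\le\la_1\cdots\la_k$. The entries of each of $\la\circ\ga\ua$, $\nu$ and $\la\circ\ga$ have product $\det S\det P$, so both log-majorizations follow.

\smallskip\noindent\emph{The cases of equality.} If $\nu$ is a rearrangement of $\la\circ\ga\ua$, then adding its entries gives
$$\tr(SP)=\tr(V^*SV)=\sum_i\la_i(S)\,\la_i\ua(P)\ .$$
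By Lemma \ref{trace} there is an o.n.b. $\cB$ with $S=D_\cB(\la)$ and $|V^*|^2=P=D_\cB(\ga\ua)$. If $\nu=\la\circ\ga$, the same argument applies with $\ga$ in place of $\ga\ua$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{add}]
Let $\nu=\la(A+B)$, $|J|=k\ge1$ and $\theta=\nu_k$. The matrix $X=(A+B)_\theta-B$ satisfies $X\ge A$ and $X\ge\theta I-B$. By \eqref{mono},
$$\sum_{i\in J}\la_i(A)+\sum_{i\notin J}\big(\theta-\la_i\ua(B)\big)\ \le\ \tr X\ =\ \sum_{i\le k}\nu_i+(d-k)\,\theta-\tr B\ .$$
So $\sum_{i\in J}(\la_i(A)+\la_i\ua(B))\le\sum_{i\le k}\nu_i$, with equality for $k=d$. If the two vectors agree up to order, comparing their sums of squares gives $\tr(AB)=\sum_i\la_i(A)\la_i\ua(B)$, and Lemma \ref{trace} applies.
\end{proof}

\begin{rem}
The commutation theorem \cite[Theorem 6.5]{MRS}, on which the original proof rests, also follows from a single trace. In the notation of the proof of Theorem \ref{main}, its hypothesis (that $V$ is an upper or lower multiplicative matching of $S$) says that $(\nu_i/\la_i)_{i\in\Id}$ is a rearrangement of $\ga$. The matrix $M=S^{1/2}PS^{1/2}$ has $\la(M)=\nu$, so
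$$\tr(MS^{-1})=\tr P=\sum_i\nu_i/\la_i=\sum_i\la_i(M)\,\la_i\ua(S^{-1})\ .$$
By Lemma \ref{trace}, $S$ commutes with $M$, hence with $P$ and with $|V^*|$.
\end{rem}

\end{document}
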